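\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Global strong solutions and blow-up for one-dimensional multi-velocity mixtures of viscous compressible fluids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a one-dimensional barotropic mixture of $N$ viscous compressible fluids. Each fluid has its own density, velocity and pressure, and the velocities are coupled by a full symmetric positive definite viscosity matrix. For two fluids and every such matrix, we prove that arbitrary $H^1$ data, vacuum included, generate a unique global strong solution. Without external force it converges exponentially to equilibrium. The adiabatic exponents obey one inequality, which holds for instance when they are equal or when they are all at least $2$. Global existence extends to $N$ fluids under a condition on the inverse of the viscosity matrix. This condition cannot be dropped: for every $N\geq3$ we construct a symmetric positive definite matrix and a solution, driven by a bounded force, whose density becomes infinite in finite time.
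\end{abstract}

\section{Introduction}

Multi-velocity models describe mixtures whose components fill the same region but move differently, as in gas mixtures, plasmas and dispersed media \cite{nig,RT}. The components exchange momentum through friction and through their viscous stresses, since the stress in one component depends on the strain rates of all of them.

We consider the initial boundary value problem (IBVP) for $N$ barotropic components in $\Omega:=(-\frac12,\frac12)$,
\begin{equation}\label{m1}
\left\{
\begin{aligned}
&\rho_{i,t}+(\rho_iu_i)_x=0,\\
&\rho_i(u_{i,t}+u_iu_{i,x})+P_{i,x}=\sum_{j=1}^N\mu_{ij}u_{j,xx}+J_i+\rho_if_i,\qquad i=1,\dots,N,
\end{aligned}
\right.
\end{equation}
with the boundary and initial conditions
\begin{equation}\label{d}
u_i|_{\partial\Omega}=0,\qquad (\rho_i,\rho_iu_i)|_{t=0}=(\rho_{i,0},\rho_{i,0}u_{i,0}).
\end{equation}
Here $\rho_i\geq0$ and $u_i$ are the density and the velocity of the $i$-th fluid, and $f_i$ is a given force. The pressures and the friction forces are
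\begin{equation}\label{P}
P_i=A_i\rho_i^{\gamma_i},\qquad J_i=\sum_{j=1}^N(a_{ij}+b_{ij}\rho_i\rho_j)(u_j-u_i),
\end{equation}
with constants $A_i>0$, $\gamma_i\geq1$, $a_{ij}=a_{ji}\geq0$ and $b_{ij}=b_{ji}\geq0$. The viscosity matrix $\mu=(\mu_{ij})$ is constant, symmetric and positive definite. We write $\nu=(\nu_{ij}):=\mu^{-1}$, $\rho=(\rho_i)$, $u=(u_i)$, and so on.

For a single fluid, global solvability with large data goes back to Kanel' \cite{kanel} and Kazhikhov--Shelukhin \cite{KS}. For mixtures, Kazhikhov--Petrov \cite{KP} and Zlotnik \cite{Z1} treated diagonal viscosity matrices. In that case each fluid can be followed in its own Lagrangian coordinate. For a non-diagonal matrix no coordinate suits all the fluids, and the classical derivation of the density bounds fails. Mamontov and Prokudin analysed this difficulty and posed the problem of bringing the one-dimensional theory to the level of the single-fluid theory; see \cite[Section 7]{MP1} and \cite{MP2}. General matrices were then treated for model systems in which all components are transported by one average velocity \cite{Pr,MP3}. For the system \eqref{m1} itself, global strong solutions were obtained for two fluids with a triangular matrix \cite{MP4}. Stokes-like and quasi-stationary models in higher dimension were studied in \cite{FGM,FW}. To our knowledge, no global strong solutions with large data are known for \eqref{m1} with a full matrix, even for $N=2$.

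The present paper shows that the answer depends on the number of fluids. We use the following notion of solution.

\begin{defn}\label{def}
A pair $(\rho,u)$ is a strong solution to the IBVP \eqref{m1}--\eqref{P} on $[0,T]$ if
\begin{equation}\label{r0}
\left\{
\begin{aligned}
&0\leq\rho_i\in L^\infty(0,T;H^1),\qquad \rho_{i,t}\in L^\infty(0,T;L^2),\qquad u_i\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2),\\
&\sqrt{\rho_i}\,u_{i,t}\in L^2(0,T;L^2),\qquad \sqrt t\,u_{i,t}\in L^2(0,T;H^1_0),
\end{aligned}
\right.
\end{equation}
the equations \eqref{m1} hold almost everywhere, and \eqref{d} is satisfied. It is global if this is so for every $T>0$.
\end{defn}

The data are assumed to satisfy
\begin{equation}\label{a1}
0\leq\rho_{i,0}\in H^1(\Omega),\qquad u_{i,0}\in H^1_0(\Omega),\qquad f_i,\ f_{i,t}\in L^\infty(\Omega\times(0,\infty)).
\end{equation}
Let $\gamma_*:=\min_i\gamma_i$ and $\gamma^*:=\max_i\gamma_i$. The condition on the exponents is
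\begin{equation}\label{G}
\frac2{\gamma_*}<1+\frac1{\gamma^*}\qquad\text{or}\qquad\gamma_1=\dots=\gamma_N=1 .
\end{equation}
The condition on the matrix is that there are numbers $k_1,\dots,k_N>0$ with
\begin{equation}\label{H}
\sum_{j\neq i}\max\{-\nu_{ij},0\}\,k_j<\nu_{ii}k_i,\qquad i=1,\dots,N.
\end{equation}
For the convergence in $H^1$ we need its two-sided version
\begin{equation}\label{H2}
\sum_{j\neq i}|\nu_{ij}|\,k_j<\nu_{ii}k_i,\qquad i=1,\dots,N.
\end{equation}
\emph{If $N=2$, both \eqref{H} and \eqref{H2} hold for every symmetric positive definite matrix}: take $k_i=\nu_{ii}^{-1/2}$.

\begin{theorem}\label{th1}
Assume \eqref{a1} and \eqref{G}. Let $N=2$, or more generally let \eqref{H} hold. Then the IBVP \eqref{m1}--\eqref{P} has a unique global strong solution. For every $T>0$,
\begin{equation}\label{r1}
0\leq\rho_i(x,t)\leq\rho_+,\qquad (x,t)\in\Omega\times[0,T],
\end{equation}
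where $\rho_+$ depends only on the coefficients of \eqref{m1} and on an upper bound for
\begin{equation}\label{K}
K:=\|\rho_0\|_{L^\infty}+\|u_0\|_{H^1}+\|f\|_{L^\infty(\Omega\times(0,T))}+\|f\|_{L^2(0,T;L^\infty)}.
\end{equation}
\end{theorem}

Next we describe the long time behavior. Set $\overline{\rho}_i:=\int_\Omega\rho_{i,0}\,dx$.

\begin{theorem}\label{th2}
In Theorem \ref{th1}, let $f=0$ and $\overline\rho_i>0$ for all $i$. Then there are $C,c>0$ such that
\begin{equation}\label{b1}
\|\rho(t)-\overline\rho\|_{L^2}+\|u(t)\|_{H^1}\leq Ce^{-ct},\qquad t>0.
\end{equation}
Suppose in addition that $\inf\rho_{i,0}>0$ for all $i$, and that $N=2$ or \eqref{H2} holds. Then there is $\rho_->0$ such that
\begin{equation}\label{b2}
\rho_i(x,t)\geq\rho_-,\qquad\|\rho(t)-\overline\rho\|_{H^1}\leq Ce^{-ct},\qquad x\in\Omega,\ t>0.
\end{equation}
\end{theorem}

For three or more fluids, positive definiteness alone is not enough.

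\begin{theorem}\label{th3}
Let $N\geq3$, $\gamma_1=\dots=\gamma_N=\gamma>1$ and $a_{ij}=0$, and let $A_i>0$ and $b_{ij}\geq0$ be arbitrary. There are a symmetric positive definite matrix $\mu$, a time $T>0$, and data satisfying \eqref{a1}, with $\rho_0\in C^1(\overline\Omega)$ and $u_0\in C^2(\overline\Omega)$, for which the following holds. The IBVP \eqref{m1}--\eqref{P} has a unique strong solution on every $[0,T']$ with $T'<T$, and
\begin{equation}\label{blow}
\rho_1(0,t)=c_0\,(T-t)^{-1/\gamma}\qquad\text{for some } c_0>0 .
\end{equation}
If every $\rho_{i,0}$ is replaced by $\rho_{i,0}+\eta$ with $\eta>0$, then the supremum of the densities before time $T$ (or before the end of the lifespan) tends to infinity as $\eta\to0$.
\end{theorem}

\begin{remark}
Our change of unknown resembles an idea of Li and Shou \cite{LS} for the Navier--Stokes--Vlasov--Fokker--Planck system, which they trace to work of Li, Sun, Zhang and Zhong. If $n_t+(nw)_x=0$ and $\I(n)$ is a primitive of $n$, then, up to harmless terms,
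\[
(\partial_t+u\partial_x)\I(n)=n(u-w).
\]
So a drag force $\rho n(u-w)$ can be exchanged for a shift of the velocity by $\I(n)$. In \cite{LS} this removes the drag. Here a similar exchange runs in the opposite direction, with the pressure $P_j$ in place of $n$. The effective velocities
\[
V_i=u_i-\sum_j\nu_{ij}\I(P_j)
\]
solve a system with no pressure gradient, and the mismatch between the $N$ families of particle paths appears as the drags $\rho_iP_j(u_i-u_j)$. These are controlled by the kinetic energy. For one fluid, $V$ is the effective velocity of Haspot \cite{Ha}, and $\mu V_x$ is, up to its mean, the effective viscous flux used by Hoff \cite{Ho}. Our estimate of $V$ is of Hoff's type, and the last step in the proof of \eqref{r1} is a version for systems of Zlotnik's argument \cite{Z2}.
\end{remark}

\begin{remark}
Condition \eqref{G} holds if all exponents are equal, if $\gamma_*\geq2$, or if all exponents lie in $(\frac54,\frac53]$. Condition \eqref{H} holds for every $N$ when $\mu_{ij}\leq0$ for $i\neq j$, because $\nu$ then has nonnegative entries. It also holds when $\nu$ is diagonally dominant.
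\end{remark}

\begin{remark}
Near the singularity, the solution in Theorem \ref{th3} is self-similar and has $V_{xx}=0$. Fluid 1 compresses fluids 2 and 3 one after the other, and together they compress fluid 1 by a larger amount. The force cancels the acceleration of the flow, which stays bounded. Placing a controlled residual in the force is a device also used for the Euler equations in \cite{CM}.
\end{remark}

\begin{remark}
Three questions remain open. Theorem \ref{th1} does not cover exponents that violate \eqref{G}. It does not cover nonsymmetric matrices, so it complements \cite{MP4} without containing it. Finally, the blow-up in Theorem \ref{th3} uses a force, and fluids 2 and 3 vanish on part of the domain. Both features are allowed in Theorem \ref{th1}, but we do not know whether blow-up occurs without them.
\end{remark}

Section 2 contains the a-priori estimates, Section 3 the proof of uniqueness, and Section 4 the long time behavior. The self-similar profile is constructed in Section 5. The three theorems are proved in Section 6. The appendix contains the local existence lemma and the invariant manifold theorem that we use.

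\section{The a-priori estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|:=\|\cdot\|_2$, and
\[
\overline g:=\int_\Omega g\,dx,\qquad \I(g)(x):=\int_{-1/2}^x(g-\overline g)\,dy .
\]
Thus $\I(g)=0$ on $\partial\Omega$. The least eigenvalue of $\mu$ is $\mu_0$, and $\sigma:=1/\gamma_*-1/\gamma^*\geq0$. A \emph{regular solution} is a strong solution with positive densities and the regularity stated in Lemma \ref{local}. In this section $(\rho,u)$ is a regular solution on $[0,T]$, and $C$ depends only on the coefficients and on $K$ from \eqref{K}.

\subsection{Basic estimates}

Put $G_i(r):=A_ir^{\gamma_i}/(\gamma_i-1)$ if $\gamma_i>1$, and $G_i(r):=A_i(r\log r-r+1)$ if $\gamma_i=1$.

\begin{lemma}\label{l21}
The masses $\int_\Omega\rho_i\,dx$ are constant, and
\begin{equation}\label{basic}
\sup_{t\leq T}\sum_i\big(\|\sqrt{\rho_i}u_i\|^2+\|P_i\|_1\big)+\int_0^T\|u_x\|^2dt\leq C.
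\end{equation}
For every interval $E\subset\Omega$ of length $\ell$,
\begin{equation}\label{omega}
\int_E\rho_i\,dx\leq C\omega(\ell),\qquad
\omega(\ell):=\begin{cases}\ell^{1-1/\gamma_*},&\gamma_*>1,\\ 1/\log(2/\ell),&\gamma_*=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Multiply the momentum equations by $u_i$ and sum. By symmetry, $\sum_iJ_iu_i\leq0$. Hence
\begin{equation}\label{energy}
\frac d{dt}\sum_i\int_\Omega\Big(\frac12\rho_iu_i^2+G_i(\rho_i)\Big)dx+\mu_0\|u_x\|^2\leq\sum_i\int_\Omega\rho_if_iu_i\,dx\leq C\|f\|_\infty\|u_x\|,
\end{equation}
which gives \eqref{basic}. If $\gamma_*>1$, then \eqref{omega} is H\"older's inequality. If $\gamma_*=1$, use $\int_E\rho_i\,dx\leq R\ell+C/\log R$ with $R=2\ell^{-1/2}$.
\end{proof}

We now introduce the effective velocities
\begin{equation}\label{V}
V:=u-g,\qquad g_i:=\sum_j\nu_{ij}\I(P_j).
\end{equation}
They vanish on $\partial\Omega$ and satisfy
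\begin{equation}\label{ux}
u_x=\nu(P-\overline P)+V_x,\qquad \mu u_{xx}-P_x=\mu V_{xx}.
\end{equation}
Since $P_{j,t}+(u_jP_j)_x=-(\gamma_j-1)P_ju_{j,x}$, we have
\begin{align}
\I(P_j)_t&=-u_jP_j-(\gamma_j-1)\I(P_ju_{j,x}),\label{It}\\
(\partial_t+u_i\partial_x)\I(P_j)&=P_j(u_i-u_j)-\overline{P_j}\,u_i-(\gamma_j-1)\I(P_ju_{j,x}).\nonumber
\end{align}
The momentum equations therefore become
\begin{equation}\label{Veq}
\rho_iV_{i,t}-(\mu V_{xx})_i=J_i^0+\rho_iR_i,\qquad J_i^0:=\sum_ja_{ij}(u_j-u_i),
\end{equation}
where
\begin{equation}\label{R}
R_i:=f_i-u_iV_{i,x}+\sum_j(b_{ij}\rho_j+\nu_{ij}P_j)(u_j-u_i)+\sum_j\nu_{ij}\Big(\overline{P_j}\,u_i+(\gamma_j-1)\I(P_ju_{j,x})\Big).
\end{equation}
Define
\[
Y:=\int_\Omega V_x\cdot\mu V_x\,dx+\frac12\sum_{i,j}a_{ij}\|u_i-u_j\|^2,\qquad
Z:=\sum_i\|\sqrt{\rho_i}V_{i,t}\|^2,\qquad S:=\sum_i\|\sqrt{\rho_i}R_i\|^2 .
\]
Multiply \eqref{Veq} by $V_{i,t}=u_{i,t}-g_{i,t}$ and use the symmetry of $\mu$ and of $(a_{ij})$. This gives
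\begin{equation}\label{Y0}
Y'+Z\leq S+C\|u\|_\infty\|g_t\|_1 .
\end{equation}
Equation \eqref{Veq} also gives
\begin{equation}\label{Vxx}
|V_{xx}|\leq C\sum_i\rho_i\big(|V_{i,t}|+|R_i|\big)+C|u| .
\end{equation}

The next lemma estimates $V$ on the time scale $1/\Pi$, where $\Pi$ bounds the pressures. It uses neither \eqref{G} nor \eqref{H}.

\begin{lemma}\label{l22}
Suppose that $P_i\leq\Pi$ on $\Omega\times[0,T]$ for all $i$, with $\Pi\geq1$. Then for every interval $I\subset[0,T]$ with $|I|\leq1/\Pi$ and every $\ell\in(0,1]$,
\begin{gather}
\sup_{t\leq T}Y+\int_I(Z+S)\,dt\leq C\Pi^{1+\sigma},\label{YZ}\\
\int_I\|V_x\|_\infty^2\,dt\leq C\ell^{-1}+C\omega(\ell)\Pi^{1+\sigma}.\label{Vinf}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{basic}, $\|P\|^2\leq C\Pi$. Hence \eqref{ux} and \eqref{It} give
\begin{equation}\label{cmp}
\|u_x\|^2\leq C(Y+\Pi),\qquad Y\leq C(\|u_x\|^2+\Pi),\qquad\|P_ju_{j,x}\|_1+\|g_t\|_1\leq C\Pi^{1/2}\|u_x\|.
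\end{equation}
We estimate the terms of \eqref{R}. We have $\rho_i\leq C\Pi^{1/\gamma_*}$ and $P_j^2\leq C\rho_j\Pi^{2-1/\gamma^*}$. So the drag terms are controlled by the kinetic energy:
\[
\int_\Omega\rho_i(P_j^2+\rho_j^2)|u_i-u_j|^2dx\leq C\Pi^{2+\sigma}\int_\Omega(\rho_iu_i^2+\rho_ju_j^2)\,dx\leq C\Pi^{2+\sigma}.
\]
Also $\int_\Omega\rho_iu_i^2V_{i,x}^2\,dx\leq C\|V_x\|_\infty^2$. The remaining terms are bounded by \eqref{basic} and \eqref{cmp}, and we obtain
\begin{equation}\label{S1}
S\leq C\|V_x\|_\infty^2+C\Pi(Y+\Pi^{1+\sigma}).
\end{equation}

Every point of $\Omega$ lies in an interval $E\subset\Omega$ of length $\ell$, and on $E$ we have $|V_x|\leq\ell^{-1/2}\|V_x\|+\int_E|V_{xx}|\,dx$. Moreover $\|u\|_\infty\leq\|V\|_\infty+\|g\|_\infty\leq C(1+Y^{1/2})$. So \eqref{Vxx}, \eqref{omega} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{interp}
\|V_x\|_\infty^2\leq C\ell^{-1}(1+Y)+C\omega(\ell)(Z+S).
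\end{equation}
Insert this in \eqref{S1} with a fixed small $\ell$, which depends only on $K$ and the coefficients. Together with \eqref{Y0} and \eqref{cmp}, we get
\begin{equation}\label{Y1}
S\leq\frac12Z+C\Pi(Y+\Pi^{1+\sigma}),\qquad Y'+\frac12Z\leq C\Pi(Y+\Pi^{1+\sigma}).
\end{equation}

By \eqref{basic} and \eqref{cmp}, $\int_IY\,dt\leq C$ whenever $|I|\leq1/\Pi$. Hence for each $t\leq T$ there is $t'\in[0,t]$ with $t-t'\leq1/\Pi$ and $Y(t')\leq C\Pi$; for $t\leq1/\Pi$ take $t'=0$. Integrating \eqref{Y1} over $[t',t]$ gives $Y(t)\leq C\Pi^{1+\sigma}$. Integrating it over $I$ then gives the rest of \eqref{YZ}. Finally, \eqref{Vinf} follows by integrating \eqref{interp} over $I$.
\end{proof}

We can now bound the densities.

\begin{lemma}\label{l23}
Under \eqref{G} and \eqref{H}, the bound \eqref{r1} holds.
\end{lemma}

\begin{proof}
Normalize $\max_ik_i=1$. Choose $\delta\in(0,\frac13)$ such that the left side of \eqref{H} is at most $(1-3\delta)\nu_{ii}k_i$ for all $i$. Fix $\eta>0$ with $\eta\leq\delta\min_i\nu_{ii}k_i$ and $\gamma^*\eta<\delta$.

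Let $\Pi$ be large, and in particular so large that $P_i(\cdot,0)<(1-\delta)k_i\Pi$ for all $i$. Suppose that $\max_{i,x}P_i/k_i$ reaches $\Pi$ for the first time at $T_*\leq T$. Apply \eqref{Vinf} on $[0,T_*]$ with $\ell=L/\Pi$, where $1\leq L\leq\Pi$. For $|I|\leq1/\Pi$ we find
\[
\Big(\int_I\|V_x\|_\infty\,dt\Big)^2\leq\frac CL+C\,\omega\Big(\frac L\Pi\Big)\Pi^{\sigma}.
\]
Condition \eqref{G} says that either $\sigma<1-1/\gamma_*$, or $\sigma=0$ and $\gamma_*=1$. In both cases the last term tends to $0$ as $\Pi\to\infty$ with $L$ fixed. We choose first $L$ and then $\Pi$ so large that the right side is at most $\eta^2$. Then
\begin{equation}\label{small}
\int_s^{t}\|V_x\|_\infty\,d\tau\leq\eta+\eta\Pi(t-s),\qquad0\leq s\leq t\leq T_* .
\end{equation}

Let $P_i(x_*,T_*)=k_i\Pi$, and follow the particle path of $u_i$ through $(x_*,T_*)$ backward. Let $s$ be the last time before $T_*$ at which $P_i=(1-\delta)k_i\Pi$ on this path. On $[s,T_*]$, by \eqref{ux}, \eqref{basic} and \eqref{H},
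\[
u_{i,x}\geq(1-\delta)\nu_{ii}k_i\Pi-(1-3\delta)\nu_{ii}k_i\Pi-C-\|V_x\|_\infty\geq\eta\Pi-\|V_x\|_\infty ,
\]
provided $\Pi$ is large. Along the path, $\frac d{dt}\log P_i=-\gamma_iu_{i,x}$. So \eqref{small} gives
\[
\delta\leq-\log(1-\delta)\leq\gamma_i\eta<\delta ,
\]
a contradiction. All conditions imposed on $\Pi$ depend only on $K$ and the coefficients.
\end{proof}

\subsection{Higher-order estimates}

An upper bound for the densities controls all the norms in \eqref{r0}, for any matrix $\mu$ and any exponents.

\begin{lemma}\label{l24}
Suppose that $\rho_i\leq\rho_+$ on $\Omega\times[0,T]$. Then $\|u_x\|\leq C(\rho_+)$, and
\begin{equation}\label{high}
\sup_{t\leq T}\big(\|\rho\|_{H^1}^2+\|\rho_t\|^2\big)+\int_0^T\Big(\|u_{xx}\|^2+\sum_i\|\sqrt{\rho_i}u_{i,t}\|^2+t\|u_{xt}\|^2\Big)dt\leq C_T .
\end{equation}
The constant $C_T$ depends on $T$, $\rho_+$, $K$, $\|\rho_0\|_{H^1}$, $\|f_t\|_{L^\infty}$ and the coefficients, but not on $\inf\rho_{i,0}$. Moreover $\rho_i\geq C_T^{-1}\inf\rho_{i,0}$.
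\end{lemma}

\begin{proof}
Apply Lemma \ref{l22} with a fixed $\Pi$. By \eqref{YZ} and \eqref{cmp}, $\|u_x\|\leq C(\rho_+)$. By \eqref{Vxx}, \eqref{ux} and \eqref{It},
\[
\int_0^T\Big(\|V_{xx}\|^2+\|u_x\|_\infty^2+\sum_i\|\sqrt{\rho_i}u_{i,t}\|^2\Big)dt\leq C_T .
\]
The lower bound for $\rho_i$ follows by integrating along particle paths. Since $u_{xx}=\nu P_x+V_{xx}$ and $|P_x|\leq C_T|\rho_x|$, the continuity equations give
\[
\frac d{dt}\|\rho_x\|^2\leq C_T(1+\|u_x\|_\infty)\|\rho_x\|^2+C_T\|V_{xx}\|^2 .
\]
This bounds $\rho_x$ and $\rho_t$ in $L^\infty(0,T;L^2)$, and $u_{xx}$ in $L^2(0,T;L^2)$.

Next, differentiate the momentum equations in time:
\[
\rho_i(u_{i,tt}+u_iu_{i,xt})-(\mu u_{xxt})_i=-\rho_{i,t}(u_{i,t}+u_iu_{i,x}-f_i)-\rho_iu_{i,t}u_{i,x}-P_{i,xt}+J_{i,t}+\rho_if_{i,t}.
\]
We test with $u_{i,t}$ and use $\|u_t\|_\infty\leq\|u_{xt}\|$, together with
\[
\int_\Omega\rho_{i,t}u_{i,t}^2\,dx=2\int_\Omega\rho_iu_iu_{i,t}u_{i,xt}\,dx,\qquad
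\sum_i\int_\Omega J_{i,t}u_{i,t}\,dx\leq C_T\|\rho_t\|\,\|u_{xt}\| .
\]
For $B:=\sum_i\|\sqrt{\rho_i}u_{i,t}\|^2$ this yields
\[
B'+\mu_0\|u_{xt}\|^2\leq C_T(1+\|u_x\|_\infty)B+C_T .
\]
Multiply by $t$ and apply Gr\"onwall's inequality, recalling that $\int_0^TB\,dt\leq C_T$.
\end{proof}

\section{Uniqueness}

\begin{prop}\label{p31}
For any symmetric positive definite $\mu$, any $\gamma_i\geq1$ and any data \eqref{a1}, the IBVP \eqref{m1}--\eqref{P} has at most one strong solution on $[0,T]$.
\end{prop}

\begin{proof}
Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be two strong solutions, and put $r:=\rho-\tilde\rho$ and $w:=u-\tilde u$. From $r_{i,t}+(u_ir_i)_x=-(\tilde\rho_iw_i)_x$ we obtain
\[
\frac d{dt}\|r\|^2\leq C\|u_x\|_\infty\|r\|^2+C\|w_x\|\,\|r\| .
\]
As in \cite[Section 3]{LS}, this gains a factor of $t$:
\begin{equation}\label{rt}
\|r(t)\|^2\leq Ct\int_0^t\|w_x\|^2d\tau .
\end{equation}
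The difference of the momentum equations reads
\[
\rho_i(w_{i,t}+u_iw_{i,x})-(\mu w_{xx})_i=-r_i(\tilde u_{i,t}+\tilde u_i\tilde u_{i,x}-f_i)-\rho_iw_i\tilde u_{i,x}-(P_i-\tilde P_i)_x+J_i-\tilde J_i .
\]
By the symmetry of the friction coefficients, $\sum_i(J_i-\tilde J_i)w_i\leq C|r||w|$. Testing with $w_i$ and using $\|w\|_\infty\leq\|w_x\|$, we get
\[
\frac d{dt}\sum_i\|\sqrt{\rho_i}w_i\|^2+\mu_0\|w_x\|^2\leq C\|\tilde u_x\|_\infty\sum_i\|\sqrt{\rho_i}w_i\|^2+C(1+\|\tilde u_t\|^2)\|r\|^2 .
\]
Let $\Phi(t):=\sum_i\|\sqrt{\rho_i}w_i\|^2+\mu_0\int_0^t\|w_x\|^2d\tau$. By \eqref{rt},
\[
\Phi'\leq C\big(\|\tilde u_x\|_\infty+t+t\|\tilde u_t\|^2\big)\Phi ,
\]
and the coefficient is integrable by \eqref{r0}. Finally, $w$ is bounded and $\rho_iw_i=\rho_iu_i-\tilde\rho_i\tilde u_i-r_i\tilde u_i\to0$ in $L^1$ as $t\to0$. So $\Phi(0+)=0$. Hence $\Phi=0$, and then $w=0$ and $r=0$.
\end{proof}

\section{Long time behavior}

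In this section $f=0$, \eqref{G} and \eqref{H} hold, and $(\rho,u)$ is a global regular solution. By Lemmas \ref{l23} and \ref{l24}, $\rho$ and $\|u_x\|$ are bounded uniformly in time. The first step uses a corrected relative energy, as in \cite[Section 4]{LS}.

\begin{prop}\label{p41}
There are $C,c>0$, depending only on $K$, the coefficients and a positive lower bound for the masses $\overline\rho_i$, such that
\begin{equation}\label{dec}
\|\rho(t)-\overline\rho\|^2+\|u_x(t)\|^2+\int_t^\infty\|V_{xx}\|^2d\tau\leq Ce^{-ct}.
\end{equation}
\end{prop}

\begin{proof}
Since $\I(\rho_i)_t=-\rho_iu_i$, the momentum equations give
\[
\frac d{dt}\int_\Omega\rho_iu_i\I(\rho_i)\,dx=\int_\Omega\Big[\big(P_i-(\mu u_x)_i\big)(\rho_i-\overline\rho_i)-\overline\rho_i\rho_iu_i^2+J_i\I(\rho_i)\Big]dx .
\]
The pressure term is at least $A_i\overline\rho_i^{\,\gamma_i-1}\|\rho_i-\overline\rho_i\|^2$. The other terms are bounded by $C\|u_x\|(\|u_x\|+\|\rho-\overline\rho\|)$. For small $\eta>0$, the functional
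\[
\mathcal E:=\sum_i\int_\Omega\Big(\frac12\rho_iu_i^2+G_i(\rho_i)-G_i(\overline\rho_i)-\eta\rho_iu_i\I(\rho_i)\Big)dx
\]
is equivalent to $\sum_i\|\sqrt{\rho_i}u_i\|^2+\|\rho-\overline\rho\|^2$, because the densities are bounded. By \eqref{energy}, it satisfies $\mathcal E'+c(\mathcal E+\|u_x\|^2)\leq0$. Hence $\|\rho(t)-\overline\rho\|^2$ and $\int_t^\infty\|u_x\|^2d\tau$ decay exponentially.

With $f=0$, formula \eqref{R} gives $S\leq C\|u_x\|^2$. So \eqref{Y0}, \eqref{Vxx} and \eqref{ux} imply
\begin{gather*}
Y'+Z\leq C\|u_x\|^2,\qquad\|V_{xx}\|^2\leq C(Z+\|u_x\|^2),\\
Y\leq C(\|u_x\|^2+\|\rho-\overline\rho\|^2),\qquad\|u_x\|^2\leq C(Y+\|\rho-\overline\rho\|^2).
\end{gather*}
For $t\geq1$ we thus have $Y(t)\leq\int_{t-1}^t(Y+C\|u_x\|^2)\,d\tau\leq Ce^{-ct}$, and \eqref{dec} follows.
\end{proof}

\begin{prop}\label{p42}
If \eqref{H2} holds, then so does \eqref{b2}.
\end{prop}

\begin{proof}
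Let $P_i^\infty:=A_i\overline\rho_i^{\,\gamma_i}$. By \eqref{ux} and \eqref{dec},
\begin{equation}\label{e}
u_x=\nu(P-P^\infty)+e,\qquad\int_t^\infty\|e\|_\infty\,d\tau\leq Ce^{-ct}.
\end{equation}
Choose $\delta\in(0,\frac13)$ such that the left side of \eqref{H2} is at most $(1-3\delta)\nu_{ii}k_i$. Put
\[
\Lambda:=\limsup_{t\to\infty}\max_i\|P_i-P_i^\infty\|_\infty/k_i ,
\]
and suppose that $\Lambda>0$. Take $t_0$ so large that $|P_j-P_j^\infty|\leq(1+\delta)\Lambda k_j$ for all $j$ and all $t\geq t_0$. For such $t$, at any point where $\pm(P_i-P_i^\infty)\geq(1-\delta)\Lambda k_i$, we have along the paths of $u_i$
\[
\pm\frac d{dt}\log P_i\leq-\gamma_i\delta\nu_{ii}k_i\Lambda+\gamma_i\|e\|_\infty .
\]
The function $\log P_i(\cdot,t_0)$ is bounded. So every path enters the range $|P_i-P_i^\infty|\leq(1-\delta)\Lambda k_i$ within a time that does not depend on the path. Afterwards $\log P_i$ can leave this range by at most $Ce^{-ct_0}$. Letting $t_0\to\infty$ gives $\Lambda\leq(1-\delta)\Lambda$, which is false. Hence $P\to P^\infty$ uniformly. With Lemma \ref{l24}, this gives the lower bound in \eqref{b2}.

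The function $\zeta:=P_x$ solves
\[
\zeta_{i,t}+u_i\zeta_{i,x}+(\gamma_i+1)u_{i,x}\zeta_i+\gamma_iP_i(\nu\zeta+V_{xx})_i=0 .
\]
Multiplying by $\zeta_i/(\gamma_iP_i^\infty)$ and using \eqref{e}, we find
\[
\frac d{dt}\sum_i\frac{\|\zeta_i\|^2}{2\gamma_iP_i^\infty}+\int_\Omega\zeta\cdot\nu\zeta\,dx\leq C\big(\|P-P^\infty\|_\infty+\|e\|_\infty\big)\|\zeta\|^2+C\|V_{xx}\|\,\|\zeta\| .
\]
Since $\nu$ is positive definite, Gr\"onwall's inequality and \eqref{dec} show that $\|\zeta\|$ decays exponentially. The same is then true of $\|\rho_x\|$.
\end{proof}

\section{The self-similar profile}

Let $N=3$ and $\gamma_i=\gamma>1$. We look for solutions on the whole line of
\begin{equation}\label{qs}
P_{i,t}+u_iP_{i,x}+\gamma P_iu_{i,x}=0,\qquad u_x=\nu P,
\end{equation}
of the form
\begin{equation}\label{ans}
P_i=\frac{\beta}{\tau}\,p_i(y),\qquad u_i=\beta\tau^{\beta-1}\big(W_i(y)-y\big),\qquad\tau=T-t,\quad y=\frac x{\tau^\beta},\quad\beta=\frac1\eps .
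\end{equation}
Substitution shows that \eqref{qs} is equivalent to
\begin{equation}\label{prof}
W_i'=1+(\nu p)_i,\qquad W_i\,p_i'=-p_i\big(\eps+\gamma(\nu p)_i\big),\qquad i=1,2,3 .
\end{equation}
We take
\begin{equation}\label{nu}
\nu=D\hat\nu D,\qquad D=\mathrm{diag}(d,1,1),\quad d=\frac{25\eps}\gamma,\qquad
\hat\nu=\begin{pmatrix}1&-0.8&-0.8\\-0.8&1&0.3\\-0.8&0.3&1\end{pmatrix}.
\end{equation}
The leading principal minors of $\hat\nu$ are $1$, $0.36$ and $0.014$. So $\nu$ and $\mu=\nu^{-1}$ are symmetric and positive definite.

\begin{prop}\label{p51}
For all sufficiently small $\eps>0$, the system \eqref{prof}--\eqref{nu} has a solution on $\mathbb R$ with $W_i\in C^2(\mathbb R)$, $p_i\geq0$ and $p_i^{1/\gamma}\in C^1(\mathbb R)$, such that:
\begin{itemize}
\item[(i)] $p_1>0$ on $\mathbb R$, while $p_2$ and $p_3$ are positive on $[0,\infty)$ and vanish on $(-\infty,-6]$;
\item[(ii)] for $|y|\geq6$ the solution is smooth, and $|(p_i^{\theta})^{(m)}|\leq C_m|y|^{-\theta\eps-m}$ for $\theta\in\{1,1/\gamma\}$ and all $m\geq0$.
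\end{itemize}
\end{prop}

\begin{proof}
Put $q:=Dp$ and $h:=\hat\nu q$, that is,
\[
h_1=q_1-0.8(q_2+q_3),\qquad h_2=q_2+0.3q_3-0.8q_1,\qquad h_3=q_3+0.3q_2-0.8q_1 .
\]
Then \eqref{prof} becomes
\begin{equation}\label{q}
\left\{
\begin{aligned}
&W_1'=1+dh_1,&&W_1q_1'=-\eps q_1(1+25h_1),\\
&W_i'=1+h_i,&&W_iq_i'=-q_i(\eps+\gamma h_i),\qquad i=2,3 .
\end{aligned}
\right.
\end{equation}
Let $\eps\leq10^{-2}$ and $\delta:=10^{-4}/\gamma$. We prescribe
\begin{equation}\label{q0}
q(0)=(1,\ 0.75,\ 0.55),\qquad W(0)=(0,\ 1,\ \delta).
\end{equation}
Note that $1+25h_1=0$ at $y=0$. Constants $C$ depend only on $\gamma$, until the decay estimates at the end of the proof.

\emph{Step 1: The solution near $y=0$.} In a new variable $s$ with $d/ds=W_1\,d/dy$, the system \eqref{q} is a smooth autonomous system for $(W,q)$ near the point \eqref{q0}. This point is an equilibrium. The linearization has the eigenvalues $1-\eps/\gamma>0$, $-25\eps$ and $0$, the last one four times. The hyperplane $W_1=0$ is invariant and carries the nonpositive eigenvalues, so the unstable eigenvector is transversal to it. By Lemma \ref{manifold}, there is a smooth invariant curve through \eqref{q0} that is a graph over $W_1$. We parametrize it by $y$, with $dy=dW_1/(1+dh_1)$. This gives a smooth solution of \eqref{q}--\eqref{q0} near $y=0$.

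\emph{Step 2: Bounds for $y\geq0$, as long as $q_1\leq1.01$.} Let $i\in\{2,3\}$. If $q_i=0.81$, then $h_i>0$ and $q_i'<0$. Therefore
\begin{equation}\label{right}
0<q_i\leq0.81,\qquad0.19\leq W_i'\leq2.1\quad(i=2,3),\qquad|W_1'-1|\leq Cd .
\end{equation}
In particular, all $W_i$ are positive for $y>0$, and the solution can be continued.

\emph{Step 3: Bounds for $y\leq0$, as long as $|q_1-1|\leq10^{-3}$.} Assume for the moment that
\begin{equation}\label{boot}
|q_2-0.75|\leq0.005,\qquad W_2\geq\tfrac12 .
\end{equation}
Then $h_3=q_3-\theta_3$, where $\theta_3:=0.8q_1-0.3q_2\in[0.57,0.58]$. While $W_3>0$ and $q_3\leq0.55$, we have
\[
W_3q_3'\geq0.01\,q_3,\qquad0.42\leq W_3'\leq0.98 .
\]
So $q_3$ decreases as $y$ decreases, and $W_3$ reaches $0$ at some $y_3\in[-3\delta,0)$. On $(y_3,0]$ we have $|W_2'|\leq2$ and $|q_2'|\leq4\gamma$. By the choice of $\delta$, this improves \eqref{boot}, which therefore holds on $(y_3,0]$.

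Since $1/W_3$ is not integrable at $y_3$, we have $q_3\to0$ as $y\downarrow y_3$. Close to $y_3$,
\[
W_3\Big(\log\frac{q_3^{1/\gamma}}{W_3}\Big)'=2\theta_3-1-2q_3-\frac\eps\gamma\geq0.1 .
\]
Hence $q_3^{1/\gamma}/W_3\to0$, and by \eqref{q} also $(q_3^{1/\gamma})'\to0$. We set $q_3=0$ for $y\leq y_3$, so that $q_3^{1/\gamma}$ is $C^1$. The other unknowns have limits at $y_3$, and we continue them by their equations.

For $y\leq y_3$ we have $h_2=q_2-\theta_2$, where $\theta_2:=0.8q_1\in[0.79,0.81]$. While $W_2>0$ and $q_2\leq0.755$,
\[
W_2q_2'\geq0.01\,q_2,\qquad0.19\leq W_2'\leq0.97 .
\]
The bound $W_2'\geq0.19$ also holds on $[y_3,0]$. So $W_2$ reaches $0$ at some $y_2\in(-6,y_3)$. The argument used for $q_3$ shows that $q_2^{1/\gamma}$ and its derivative tend to $0$ there. We set $q_2=0$ for $y\leq y_2$. Throughout this step, $0\leq q_2,q_3\leq0.81$ and $|W_1'-1|\leq Cd$.

\emph{Step 4: The solution on $[-6,1]$.} Consider a compact subinterval of $[-6,1]$ that contains $0$, on which the solution exists and $|q_1-1|\leq10^{-3}$. By Steps 2 and 3, $|W_1|\geq|y|/2$ for small $\eps$, and
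\[
|q_2-0.75|+|q_3-0.55|\leq C|y| .
\]
Indeed, $W_2$ and $W_3$ are at least $\delta/2$ for $|y|\leq\delta/2$, and $q_2,q_3$ are bounded elsewhere. Since $1+25h_1$ vanishes at $y=0$, we obtain
\[
|q_1'|\leq C\eps\Big(\frac{|q_1-1|}{|y|}+1\Big)\leq C\eps\big(\sup|q_1'|+1\big).
\]
The supremum is finite by Step 1. So $|q_1'|\leq C\eps$ for small $\eps$. This improves the assumption on $q_1$. Hence the solution exists on $[-6,1]$, and $|q_1-1|\leq C\eps$ there.

\emph{Step 5: The solution for $y\geq1$.} Put $\omega_i:=W_i/y$ and $z_i:=\omega_i-1$, and let a dot denote $y\,d/dy$. Then
\begin{equation}\label{far}
\dot z=\nu p-z,\qquad\omega_i\dot p_i=-p_i\big(\eps+\gamma(\nu p)_i\big).
\end{equation}
The function $\mathcal L:=\omega\cdot p+\frac12z\cdot\mu z$ satisfies
\begin{equation}\label{L}
\dot{\mathcal L}=-\eps\sum_ip_i-(\gamma-1)\,p\cdot\nu p-z\cdot\mu z\leq0 .
\end{equation}
At $y=1$, \eqref{right} gives $|D^{-1}z|\leq C$, so $z\cdot\mu z=D^{-1}z\cdot\hat\nu^{-1}D^{-1}z\leq C$. Consequently, for $y\geq1$,
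\[
\omega_1q_1\leq d\,\mathcal L(y)\leq d\,\mathcal L(1)\leq1+C\eps .
\]
As long as $q_1\leq1.01$, we have $\omega_1\geq1-C\eps$, and hence $q_1\leq1+C\eps$. So for small $\eps$ the hypothesis of Step 2 never fails. The solution exists for all $y\geq1$, and $0.19\leq\omega_i\leq4$.

From now on constants may depend on $\eps$. By \eqref{L}, $\dot{\mathcal L}\leq-\frac\eps4\mathcal L$. So $|p|+|z|\leq Cy^{-\eps/8}$. By \eqref{far},
\begin{equation}\label{lim}
y\frac d{dy}\log\big(|y|^\eps p_i\big)=\frac{\eps z_i-\gamma(\nu p)_i}{\omega_i},
\end{equation}
and the right side is integrable with respect to $dy/y$. Hence $p_i\leq Cy^{-\eps}$.

\emph{Step 6: The solution for $y\leq-6$.} Here $q_2=q_3=0$, $W_1'=1+dq_1$ and $W_1q_1'=-\eps q_1(1+25q_1)$. Thus $q_1$ decreases as $|y|$ grows, the solution is global, and $\frac12\leq\omega_1\leq2$. It follows that $q_1+|z_1|\leq C|y|^{-\eps/2}$, and \eqref{lim} gives $p_1\leq C|y|^{-\eps}$.

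For $|y|\geq6$, the functions $\omega_i$ and $p_i$ of the fluids that are present are bounded, the $\omega_i$ stay away from $0$, and \eqref{far} holds. So all derivatives of $\log p_i$ with respect to $\log|y|$ of order at least one are bounded. This proves (ii).
\end{proof}

\section{Proofs of main results}

\noindent\textbf{Proof of Theorem \ref{th1}.}
\emph{Step 1: Positive initial densities.} Lemma \ref{local} gives a regular solution on a maximal interval. On bounded time intervals, Lemmas \ref{l23} and \ref{l24} bound $\|\rho\|_{H^1}$, $\|u\|_{H^1}$ and $1/\inf\rho_i$. These quantities determine the existence time in Lemma \ref{local}, so the solution is global.

\emph{Step 2: General initial densities.} Let $(\rho^\eta,u^\eta)$ be the solution with initial densities $\rho_{i,0}+\eta$. The bounds of Lemmas \ref{l23} and \ref{l24} are uniform in $\eta\in(0,1)$. By the Aubin--Lions lemma, along a subsequence, $\rho^\eta\to\rho$ uniformly on $\overline\Omega\times[0,T]$. Likewise $u^\eta\to u$ uniformly on $\overline\Omega\times[\tau,T]$ for every $\tau>0$. All derivatives that appear in \eqref{r0} converge weakly on $\Omega\times(\tau,T)$. So $(\rho,u)$ solves \eqref{m1} and satisfies \eqref{r0} and \eqref{r1}. The functions $(\rho_i^\eta u_i^\eta)_t$ are bounded in $L^2(0,T;L^2)$, so \eqref{d} passes to the limit. Uniqueness is Proposition \ref{p31}.\qed

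\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
Proposition \ref{p41} applies to $(\rho^\eta,u^\eta)$ with constants independent of $\eta$. Letting $\eta\to0$ gives \eqref{b1}. If the initial densities are positive, the solution is regular, and Proposition \ref{p42} gives \eqref{b2}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.}
Let $N=3$ first. Fix $\eps\leq10^{-2}$ as in Proposition \ref{p51}, and let $\mu=\nu^{-1}$ with $\nu$ from \eqref{nu}. Denote by $(\tilde P,\tilde u)$ the solution \eqref{ans} of \eqref{qs}, and put $\tilde\rho_i:=(\tilde P_i/A_i)^{1/\gamma}$. Then $\tilde\rho$ is $C^1$ for $t<T$, it solves the continuity equations with velocities $\tilde u$, and
\begin{equation}\label{bal}
\mu\tilde u_{xx}=\tilde P_x .
\end{equation}

\emph{Step 1: The acceleration is bounded.} Let $T\leq1$, $x\in\Omega$ and $X:=|x|+\tau^\beta$. By Proposition \ref{p51} and $\tilde u(0,t)=\beta W(0)\tau^{\beta-1}$,
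\[
|\tilde P|+|\tilde\rho|+|\tilde u_x|\leq CX^{-\eps},\qquad|\tilde P_x|+|\tilde\rho_x|\leq CX^{-1-\eps},\qquad|\tilde u|\leq CX^{1-\eps},
\]
with $C$ independent of $T$. The equations \eqref{qs} then give $|\tilde P_t|+|\tilde\rho_t|+|\tilde u_{xt}|\leq CX^{-2\eps}$, and
\[
\tilde u_{i,t}(x,t)=\tilde u_{i,t}(0,t)-\sum_j\nu_{ij}\Big(\big[\tilde u_j\tilde P_j\big]_0^x+(\gamma-1)\int_0^x\tilde P_j\tilde u_{j,x}\,dx'\Big).
\]
This formula yields $|\tilde u_t|\leq CX^{1-2\eps}$. Differentiating it in $t$ yields $|\tilde u_{tt}|\leq CX^{1-3\eps}$. Hence the functions
\begin{equation}\label{acc}
\tilde u_{i,t}+\tilde u_i\tilde u_{i,x}\qquad\text{and}\qquad\tilde\rho_j(\tilde u_j-\tilde u_i),
\end{equation}
and their time derivatives, are bounded on $\Omega\times[0,T)$.

Choose $T$ so small that $6T^\beta\leq0.05$ and $T\sup|\tilde u|\leq0.05$. For $|x|\geq0.05$ we then have $|y|\geq6$. In this region, by Proposition \ref{p51}(ii) and \eqref{qs}, all $x$-derivatives of $\tilde u$ and $\tilde u_t$ are bounded up to $t=T$.

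\emph{Step 2: Localization.} Let $\chi$ be smooth, with $0\leq\chi\leq1$, $\chi=1$ for $|x|\leq0.4$ and $\chi=0$ near $\partial\Omega$. Put $u_i:=\chi\tilde u_i$. With $m:=3+3/(\gamma-1)$, let $\rho_i$ solve the continuity equation with velocity $u_i$ and initial value
\[
\rho_{1,0}:=\tilde\rho_1(\cdot,0),\qquad\rho_{i,0}:=\tilde\rho_i(\cdot,0)+\max\{-x-0.2,\,0\}^m\quad(i=2,3).
\]
Before time $T$, no particle moves by more than $0.05$. There are two regions to consider.

For $|x|\geq0.3$, all densities are bounded above and below by positive constants, and $\rho_x$, $\rho_t$ and $\rho_{xt}$ are bounded. Here we define
\[
f_i:=u_{i,t}+u_iu_{i,x}+\rho_i^{-1}\big(P_{i,x}-(\mu u_{xx})_i-J_i\big).
\]

For $|x|\leq0.35$ we have $u=\tilde u$ and $\rho_i=\tilde\rho_i+r_i$. Here $r_1=0$, while $r_2$ and $r_3$ are the transported additional terms. They are supported in $x\leq-0.15$, where $\tilde\rho_2=\tilde\rho_3=0$, so $P_i=\tilde P_i+A_ir_i^\gamma$. Explicitly,
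\[
r_i=\max\{-\xi_i-0.2,\,0\}^m\,\xi_{i,x}\qquad(i=2,3),
\]
where $\xi_i(x,t)$ is the starting point of the path through $(x,t)$. Since $m(\gamma-1)\geq3$, the functions $(r_i^{\gamma-1})_x$ and $(r_i^{\gamma-1})_{xt}$ are bounded. In this region we define
\[
f_i:=u_{i,t}+u_iu_{i,x}-\sum_jb_{ij}\rho_j(u_j-u_i)+\frac{A_i\gamma}{\gamma-1}\big(r_i^{\gamma-1}\big)_x .
\]
By \eqref{bal}, the momentum equations hold with this force. In particular, the two definitions agree where the regions overlap.

By Step 1, $f$ and $f_t$ are bounded on $\Omega\times[0,T)$. We extend $f$ by its limit $f(\cdot,T)$ for $t\geq T$. Then \eqref{a1} holds, and $(\rho,u)$ is a strong solution on $[0,T']$ for every $T'<T$. It is unique by Proposition \ref{p31}. At the origin, $P_1(0,t)=\beta/(d\,(T-t))$, which is \eqref{blow}.

For $N>3$, complete $\mu$ by an identity block and set $\rho_i=1$ and $u_i=0$ for $i>3$. The additional friction terms, divided by the density of the fluid on which they act, are bounded together with their time derivatives. We include them in $f$.

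\emph{Step 3: Positive densities.} Suppose that the regular solutions with initial densities $\rho_{i,0}+\eta$ have uniformly bounded densities before time $T$, along some sequence $\eta\to0$. Lemma \ref{l24} needs no condition on $\mu$. So these solutions exist on $[0,T]$. As in the proof of Theorem \ref{th1}, a subsequence converges to a strong solution on $[0,T]$ with the original data. This contradicts Proposition \ref{p31} and \eqref{blow}.\qed

\section{Appendix}

Local solvability follows from the usual linearization. We include the argument for completeness.

\begin{lemma}\label{local}
Assume \eqref{a1} and $\inf\rho_{i,0}>0$ for all $i$. There is $T_0>0$, depending only on the coefficients and on upper bounds for $\|\rho_0\|_{H^1}$, $1/\inf\rho_{i,0}$, $\|u_0\|_{H^1}$ and $\|f\|_{L^\infty}$, such that the IBVP \eqref{m1}--\eqref{P} has a strong solution on $[0,T_0]$ with
\[
\rho_i>0,\qquad(\rho,u)\in C([0,T_0];H^1),\qquad u_t\in L^2(0,T_0;L^2),\qquad u_{tt}\in L^2_{\rm loc}((0,T_0];H^{-1}).
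\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $w\in L^\infty(0,T_0;H^1_0)\cap L^2(0,T_0;H^2)$ with
\[
\sup_t\|w_x\|^2+\int_0^{T_0}\|w_{xx}\|^2dt\leq M .
\]
It is closed in $L^2(0,T_0;H^1_0)$. For $w\in\mathcal B$, solve $\rho_{i,t}+(\rho_iw_i)_x=0$ by characteristics. If $MT_0$ is small, then $\rho_i$, $1/\rho_i$ and $\|\rho_x\|$ are bounded independently of $M$. Next solve the linear system
\[
\rho_iu_{i,t}-(\mu u_{xx})_i=F_i:=-\rho_iw_iw_{i,x}-P_{i,x}+J_i(\rho,w)+\rho_if_i,\qquad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0,
\]
by Galerkin's method. We have $\|F\|\leq C_M$. Testing with $u_t$ and using the symmetry of $\mu$ gives
\[
\sup_t\|u_x\|^2+\int_0^{T_0}\big(\|u_t\|^2+\|u_{xx}\|^2\big)dt\leq C\big(\|u_{0,x}\|^2+T_0C_M^2\big).
\]
So $w\mapsto u$ maps $\mathcal B$ into itself for large $M$ and small $T_0$.

For two elements of $\mathcal B$, denote differences by $\Delta$. As in \eqref{rt}, $\|\Delta\rho(t)\|^2\leq C_Mt\int_0^t\|\Delta w_x\|^2d\tau$. Testing the equation for $\Delta u$ with $\Delta u$ gives, for any $\eta>0$,
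\[
\frac d{dt}\sum_i\|\sqrt{\rho_i}\Delta u_i\|^2+\mu_0\|\Delta u_x\|^2\leq\eta\|\Delta w_x\|^2+C_{M,\eta}\|\Delta u\|^2+C_M(1+\|u_t\|^2)\|\Delta\rho\|^2 .
\]
Hence the map is a contraction in $L^2(0,T_0;H^1_0)$ for small $\eta$ and $T_0$.

At the fixed point, $F_{i,t}$ and $\rho_{i,t}u_{i,t}$ lie in $L^2(0,T_0;H^{-1})$, because $L^1\subset H^{-1}$ and $\rho_iu_iu_{i,xt}=(\rho_iu_iu_{i,t})_x-(\rho_iu_i)_xu_{i,t}$. Difference quotients in time now give $\sqrt t\,u_t\in L^2(0,T_0;H^1_0)$. The differentiated equation then gives the statement on $u_{tt}$.
\end{proof}

We also used the unstable manifold theorem in the following form.

\begin{lemma}[\cite{kelley}]\label{manifold}
Let $\mathcal F$ be a smooth vector field near $q_0\in\mathbb R^n$ with $\mathcal F(q_0)=0$. Suppose that $D\mathcal F(q_0)$ has a simple eigenvalue $\lambda>0$ and that all its other eigenvalues have nonpositive real part. Then there is a smooth, locally invariant curve through $q_0$ that is tangent at $q_0$ to the eigenvector of $\lambda$.
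\end{lemma}

\end{document}
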